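# A short proof of dispersion and persistence of volume for isotropic Brownian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroff and Scheutzow proved that mass and volume transported by an isotropic Brownian flow become asymptotically Gaussian. They also proved that, for nearly incompressible flows, the volume of an open set has an almost surely positive limit. We derive all three theorems from two short lemmas. The Gaussian limits come from Itô's isometry, with no central limit theorem and no approximation of sets. Persistence comes from a second moment bound, with no information about the shape or diameter of the image. The same argument extends persistence to all sets of positive measure and, for $d\ge3$, to a larger class of flows.

## 1. Results

Let $d\ge2$ and let $(\phi_{s,t})$ be an isotropic Brownian flow on $\mathbb R^d$. As in [DS], its covariance tensor $b$ is $C^4$, with $b(0)=I$ and $b(z)\to0$ as $|z|\to\infty$. Put
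$$B_L(r)=b_{11}(re_1),\quad B_N(r)=b_{11}(re_2),\quad \beta_L=-B_L''(0)>0,\quad \beta_N=-B_N''(0)>0 .$$
The top Lyapunov exponent is $\lambda_1=\frac12\big((d-1)\beta_N-\beta_L\big)$.

Write $\phi_t=\phi_{0,t}$ and $Z_t^{x,y}=\phi_t(x)-\phi_t(y)$. The flow is *transient* if $|Z_t^{x,y}|\to\infty$ in probability for all $x\ne y$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, let $|B|$ be the Lebesgue measure of a set $B$, and put $V_t(B)=|\phi_t(B)|$. All sets and functions are Borel.

**Theorem 1 (dispersion of mass).** Let the flow be transient and let $m$ be a finite, nonzero, atomless measure. For every set $A$,
$$l_t(A):=\frac{m\{x:\phi_t(x)\in\sqrt t A\}}{m(\mathbb R^d)}\longrightarrow\gamma(A)\quad\text{in }L^2\text{ as }t\to\infty .$$
In particular, $l_t\to\gamma$ weakly in probability.

**Theorem 2 (dispersion of volume).** Let $\lambda_1>0$ and $0<|B|<\infty$. For every set $A$,
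$$|\phi_t(B)\cap\sqrt tA|-\gamma(A)V_t(B)\longrightarrow0\quad\text{in }L^2. \tag{1}$$
The limit $V_\infty(B)=\lim_t V_t(B)$ exists almost surely, and $\Omega_B=\{V_\infty(B)>0\}$ has positive probability. Under $\mathbb P(\,\cdot\mid\Omega_B)$,
$$\frac{|\phi_t(B)\cap\sqrt tA|}{V_t(B)}\longrightarrow\gamma(A)\quad\text{in probability}. \tag{2}$$

**Theorem 3 (persistence of volume).** Suppose that
$$\frac{\beta_N}{\beta_L}>\frac{d+2}{2(d-1)}. \tag{3}$$
Then every set $B$ with $|B|>0$ satisfies $\liminf_{t\to\infty}V_t(B)>0$ almost surely.

### Previous work

Theorems 1 and 2 are Theorems 3.1 and 3.2 of Dimitroff and Scheutzow [DS]. Their Theorem 4.6 is Theorem 3 for nonempty open sets, under the condition $\beta_N/\beta_L>d/(d-1)$. That condition equals (3) for $d=2$ and is strictly stronger for $d\ge3$.

I know of no later or simpler proof of these theorems. Related results have different hypotheses. Dolgopyat, Kaloshin and Koralov [DKK] treat periodic flows and flows on compact manifolds. Dunlap and Gu [DG] prove a local limit theorem with added molecular diffusion and a smooth, compactly supported covariance.

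### What is new

*Dispersion.* The proof in [DS] obtains a martingale central limit theorem by time change, then applies the Cramér–Wold theorem to the two-point motion. This gives weak convergence, so both theorems are proved first for closed sets, then for open sets, then for Borel sets by regularity. Theorem 2 further uses the limits of three separate moments, one of them quoted from the theory of the statistical equilibrium.

Here Itô's isometry is applied directly to the centred function $1_A-\gamma(A)$ (Lemma 1). This treats every Borel set at once. Each $L^2$ limit then reduces to dominated convergence in one integral, and none of the steps just listed is needed.

*Persistence.* The proof in [DS] uses the theorem of [CSS] on growth of the diameter. It constructs disjoint thin cylinders inside $\phi_s(B)$, compares their energy with that of one straight cylinder, and estimates the latter.

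Here we instead weight $\phi_s(B)$ by the density of the transported mass. The expected energy of this weight is controlled by the invariant measure of the two-point motion. This removes the growth theorem and both geometric lemmas, and it gives the stronger Theorem 3.

*Borrowed ideas.* Three ideas are taken from [DS]: reducing to two particles by second moments, combining time reversal with reversibility as in (7), and restarting the flow before applying a second moment bound. Identity (6) is a covariance formula of a familiar kind; compare [HP]. No result proved in [DS] is assumed.

## 2. Standard facts

Besides basic stochastic calculus, we use only the following classical facts. All are also taken as known in [DS]. Let $(\mathcal F_t)$ be the filtration of the flow.

**(F1) The flow** [BH; K, Chapter 4]. The maps $\phi_t$ are $C^1$ diffeomorphisms, and $D\phi_t(x)$ is continuous in $(t,x)$. The process $(\phi_{s,s+t})_{t\ge0}$ is a copy of $(\phi_t)_{t\ge0}$ independent of $\mathcal F_s$. Each $\phi_t(x)$ is a standard $(\mathcal F_t)$-Brownian motion started at $x$, and
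$$d\langle\phi^i(x),\phi^j(y)\rangle_t=b_{ij}(Z_t^{x,y})\,dt .$$
In operator norm, $\|b\|\le1$.

**(F2) Time reversal** [K, Theorem 4.2.10; see also vB, §1.7]. For fixed $t$, the random maps $\phi_t^{-1}$ and $\phi_t$ have the same law.

**(F3) Reversibility** [LJ]. For $z\ne0$ let
$$\psi(z)=\frac1{1-B_L(|z|)}\exp\Big(-(d-1)\int_{|z|}^\infty\frac{B_L(r)-B_N(r)}{r(1-B_L(r))}\,dr\Big).$$
Put $\mu(dx\,dy)=\psi(x-y)\,dx\,dy$ and $P_tF(x,y)=\mathbb EF(\phi_t(x),\phi_t(y))$. Then
$$\int F\,P_tG\,d\mu=\int G\,P_tF\,d\mu\qquad\text{for all }F,G\ge0 .$$
The function $\psi$ is positive and continuous on $\mathbb R^d\setminus\{0\}$ and tends to $1$ at infinity. For some $c>0$,
$$\psi(z)\sim c|z|^{-\alpha}\quad\text{as }z\to0,\qquad\text{where }\ \alpha=d+1-(d-1)\frac{\beta_N}{\beta_L}\ge0 .$$

**(F4) Transience** [BH, LJ]. If $\lambda_1>0$, the flow is transient.

It follows from (F3) that $M:=\sup 1/\psi$ is finite and that $\psi$ is bounded outside every neighbourhood of $0$. The condition $\lambda_1>0$ says $\alpha<d$, and condition (3) says $\alpha<d/2$. Hence
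$$\lambda_1>0\iff\psi\in L^1_{\rm loc},\qquad\qquad (3)\iff\psi\in L^2_{\rm loc}. \tag{4}$$
In particular, (3) implies $\lambda_1>0$.

## 3. Dispersion of mass

Fix a set $A$, and put
$$f=1_A-\gamma(A),\qquad f_t(z)=f(z/\sqrt t),\qquad C_t(x,y)=\mathbb E\big[f_t(\phi_t(x))\,f_t(\phi_t(y))\big].$$
Note that $|f|\le1$ and $|C_t|\le1$.

**Lemma 1.** If the flow is transient and $x\neq y$, then $C_t(x,y)\to0$ as $t\to\infty$.

*Proof.* For $0\le u<1$ let
$$v_u(w)=\int f(w+\sqrt{1-u}\,z)\,\gamma(dz).$$
This is a smooth solution of the backward heat equation, $v_0(0)=0$, and each $\nabla v_u$ is bounded. For a standard Brownian motion $W$, the martingale $v_u(W_u)=\mathbb E[f(W_1)\mid W_r,\ r\le u]$ tends to $f(W_1)$ in $L^2$ as $u\uparrow1$. Itô's formula therefore gives
$$f(W_1)=\int_0^1\nabla v_u(W_u)\cdot dW_u,\qquad \int_0^1\mathbb E|\nabla v_u(W_u)|^2\,du=\mathbb Ef(W_1)^2\le1. \tag{5}$$

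Apply (5) to the two standard Brownian motions
$$W_u=\frac{\phi_{tu}(x)-x}{\sqrt t},\qquad W'_u=\frac{\phi_{tu}(y)-y}{\sqrt t}.$$
By (F1) and Itô's isometry,
$$\mathbb E[f(W_1)f(W_1')]=\int_0^1\mathbb E\big[\nabla v_u(W_u)^{\mathsf T}\,b(Z^{x,y}_{tu})\,\nabla v_u(W'_u)\big]\,du. \tag{6}$$
For fixed $u\in(0,1)$ the integrand tends to $0$, because $\nabla v_u$ and $b$ are bounded and $b(Z^{x,y}_{tu})\to0$ in probability. By Cauchy–Schwarz, its absolute value is at most $\mathbb E|\nabla v_u(W_u)|^2$. This bound does not depend on $t$ and is integrable by (5). So (6) tends to $0$.

Finally, $f_t(\phi_t(x))=f(W_1+x/\sqrt t)$. Since $f$ is bounded and translation is continuous in $L^1_{\rm loc}$,
$$\mathbb E\big|f_t(\phi_t(x))-f(W_1)\big|=\int\big|f(w+x/\sqrt t)-f(w)\big|\,\gamma(dw)\to0 .$$
The same holds for $y$ and $W'$. Thus $C_t(x,y)$ differs from (6) by $o(1)$. ∎

**Proof of Theorem 1.** Normalise $m(\mathbb R^d)=1$. As $m$ is atomless, $m\otimes m$ gives no mass to the diagonal. By Lemma 1 and bounded convergence,
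$$\mathbb E\big(l_t(A)-\gamma(A)\big)^2=\iint C_t(x,y)\,m(dx)\,m(dy)\to0 .$$
Consequently, every sequence $t_n\to\infty$ has a subsequence along which, almost surely, $l_t(A)\to\gamma(A)$ for all boxes $A$ with rational corners. This gives weak convergence in probability. ∎

## 4. Dispersion of volume

For a bounded integrable function $g\ge0$, define the random measure
$$\nu^g_t(dz)=g(\phi_t^{-1}(z))\,dz,$$
and write $\nu_t^g(h)=\int h\,d\nu_t^g$. For $g=1_B$ this is Lebesgue measure on $\phi_t(B)$. We write $(g\otimes g)(x,y)=g(x)g(y)$.

**Lemma 2.** Let $\lambda_1>0$. Then $\mathbb E\nu_t^g(1)=\int g\,dx$ and $\int g\otimes g\,d\mu<\infty$. Moreover, uniformly over functions $h$ with $|h|\le1$,
$$\mathbb E\big[\nu_t^g(h)^2\big]=\int(g\otimes g)\,P_t(h\otimes h)\,d\mu+o(1)\qquad\text{as }t\to\infty .$$

*Proof.* Brownian motion preserves Lebesgue measure, so (F2) gives
$$\mathbb E\nu^g_t(1)=\int\mathbb Eg(\phi_t(z))\,dz=\int g\,dx .$$
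Put $G=g\otimes g$. By (4), $\psi$ is the sum of a bounded function and an integrable one. Since $g$ is both bounded and integrable, $\int G\,d\mu<\infty$.

Let $\Psi(x,y)=\psi(x-y)$. For $F\ge0$, (F2) and then (F3) give
$$\mathbb E\iint F\,d\nu_t^g\,d\nu_t^g=\iint F\,P_tG\,dx\,dy=\int\frac F\Psi\,P_tG\,d\mu=\int G\,P_t\Big(\frac F\Psi\Big)\,d\mu. \tag{7}$$
For $F=1$ this is finite, because $1/\Psi\le M$. So (7) extends by linearity to all bounded $F$. Take $F=h\otimes h$. Replacing $F/\Psi$ by $F$ in the last integral changes it by at most
$$\int G(x,y)\;\mathbb E\Big|\frac1{\psi(Z_t^{x,y})}-1\Big|\;\mu(dx\,dy).$$
By (F4), $\psi(Z_t^{x,y})\to1$ in probability for $x\neq y$. The error therefore tends to $0$ by bounded convergence. ∎

**Proof of Theorem 2.** With $g=1_B$, the left side of (1) is $\nu_t^g(f_t)$. By Lemma 2, $\mu(B\times B)<\infty$ and
$$\mathbb E\big[\nu_t^g(f_t)^2\big]=\int_{B\times B}C_t\,d\mu+o(1).$$
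This tends to $0$ by Lemma 1 and bounded convergence, which proves (1).

For completeness we include the classical argument that $V_t(B)$ converges. By (F1) and the first moment formula in Lemma 2, it is a nonnegative martingale. It is continuous for bounded $B$, since $V_t(B)=\int_B|\det D\phi_t|\,dx$. For general $B$, Doob's maximal inequality shows that it is almost surely the uniform limit of the continuous processes $V_t(B\cap[-n,n]^d)$. By (7) with $F=1$, it is bounded in $L^2$.

Hence $V_t(B)$ converges almost surely, and $\mathbb EV_\infty(B)=|B|>0$. So $\mathbb P(\Omega_B)>0$. Dividing (1) by $V_t(B)$ on $\Omega_B$ gives (2). ∎

## 5. Persistence of volume

**Proof of Theorem 3.** By passing to a subset of positive measure, we may assume that $B$ is compact. We must show that $\mathbb P(V_\infty(B)=0)=0$. Let $X,Y$ be uniform points of $B$, independent of each other and of the flow. Let $\rho_s$ be the law of $\phi_s(X)-\phi_s(Y)$.

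*Step 1: a second moment bound.* Let $K$ be compact and let $g$ be a bounded probability density vanishing outside $K$. Then $0\le\nu_t^g(1)\le\|g\|_\infty V_t(K)$. So $(\nu_t^g(1)-1)^2\to1$ on the event $\{V_\infty(K)=0\}$. Fatou's lemma and Lemma 2 give
$$\mathbb P(V_\infty(K)=0)\le\lim_{t\to\infty}\mathbb E\big(\nu_t^g(1)-1\big)^2=\iint\psi(x-y)g(x)g(y)\,dx\,dy-1 .$$

Condition on $\mathcal F_s$ and apply this to the flow $(\phi_{s,s+t})_{t\ge0}$. Take $K=\phi_s(B)$, and let $g$ be the conditional density of $\phi_s(X)$. This density is bounded, because $\phi_s$ is a $C^1$ diffeomorphism and $B$ is compact. Taking expectations, we obtain
$$\mathbb P(V_\infty(B)=0)\le\int\psi\,d\rho_s-1\qquad\text{for every }s\ge0. \tag{8}$$

*Step 2: a bound on $\rho_s$ that is uniform in $s$.* Given $h\ge0$, put $H(x,y)=h(x-y)$ and $F(x,y)=1_B(y)$. Since $1_{B\times B}\,dx\,dy\le MF\,d\mu$, (F3) gives
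$$\begin{aligned}
|B|^2\int h\,d\rho_s&\le M\int F\,P_sH\,d\mu=M\int H\,P_sF\,d\mu\\
&=M\iint h(z)\psi(z)\,\mathbb P(\phi_s(y)\in B)\,dz\,dy=M|B|\int h\psi\,dz .
\end{aligned}$$

*Step 3: conclusion.* Take $h=\psi1_{\{|z|\le\varepsilon\}}$ in Step 2 and insert the result in (8):
$$\mathbb P(V_\infty(B)=0)\le\frac M{|B|}\int_{|z|\le\varepsilon}\psi^2\,dz+\Big(\int_{|z|>\varepsilon}\psi\,d\rho_s-1\Big).$$
On $\{|z|>\varepsilon\}$ the function $\psi$ is bounded, and it tends to $1$ at infinity. By (F4), the $\rho_s$-measure of every bounded set tends to $0$. So the bracket tends to $0$ as $s\to\infty$. The remaining term tends to $0$ as $\varepsilon\downarrow0$, because $\psi\in L^2_{\rm loc}$ by (4). ∎

**Remark.** Dimitroff and Scheutzow ask whether persistence holds whenever $\lambda_1>0$, that is, whenever $\alpha<d$. Their theorem covers $\alpha<1$ and open sets. Theorem 3 covers $\alpha<d/2$ and all sets of positive measure. The range $d/2\le\alpha<d$ is not settled here.
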